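\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Four}{\mathrm{Four}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The complete list of reachability identities]{Subgraphs versus Orientations:\\ The complete list of reachability identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi and Fang found an infinite family of connectivity constraints which, in every graph, are satisfied by as many orientations as subgraphs. We determine all identities of this kind. Fix a set of terminal vertices. We show that the number of orientations whose reachability relation on the terminals is contained in a given preorder depends only on which pairs are equivalent and which pairs are comparable in that preorder. Starting from four terminals, this gives new equidistributions. We then prove that these identities, together with those of Bernardi and Fang, generate every polynomial identity between the reachability counts of orientations and of subgraphs.

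We also extend the theorem of Bernardi and Fang to all oriented matroids, by a bijection which preserves activities. For graphs, this one bijection also yields their three theorems on cycle and cocycle reversal classes. We determine all the linear identities for these classes as well.
\end{abstract}

\maketitle

\section{Introduction}
Our goal is to find all the enumerative identities which relate connectivity in the subgraphs of a graph to reachability in its orientations. Let $G=(V,E)$ be a finite graph, possibly with loops and multiple edges. All subgraphs are spanning, so that subgraphs and orientations both number $2^{|E|}$. McDiarmid~\cite{McD} showed that the set of vertices reached from a given vertex in a uniformly random orientation has the same law as the component of that vertex in a uniformly random subgraph. Linusson~\cite{Lin} gave a version with two clusters. Bernardi and Fang~\cite{BF} recently found a much larger family. Given $A,B\subseteq V^2$, add the pairs in $A$ and $B$ as extra arcs to an orientation, or to a subgraph whose edges can be used in both directions. The orientation or subgraph is \emph{$(A,B)$-valid} if each arc of $B$, and no arc of $A$, then lies on a directed cycle. Their main theorem implies that valid orientations and valid subgraphs are equinumerous. Are there any other identities? We show that there are, and we find all of them.

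Some vocabulary is needed to describe the answer. Fix a set $T\subseteq V$ of \emph{terminals}. An orientation $\al$ defines a preorder $R(\al)$ on $T$, made of the pairs $(s,t)$ such that $s$ can reach $t$. A subgraph similarly defines an equivalence relation on $T$. For a preorder $Q$ on $T$, let $N_G(Q)$ be the number of orientations with $R(\al)\subseteq Q$. Say that two preorders have the same \emph{type} if they have the same equivalent pairs and the same comparable pairs. The following hold for every graph.
\begin{itemize}
\item[(i)] The number $N_G(Q)$ depends only on the type of $Q$.
\item[(ii)] If $Q$ is total, then $N_G(Q)$ is the number of subgraphs which connect no two inequivalent terminals.
\end{itemize}
Statement (ii) turns out to be equivalent to the identities of Bernardi and Fang, whereas (i) is new.

Our main result is that \emph{every polynomial identity, valid for all graphs, between the distribution of $R$ on orientations and its distribution on subgraphs is a consequence of \textup{(i)} and \textup{(ii)}}. We deduce an exact description of the equidistributed functions of $R$, and a finite test for recognizing them. For $n$ terminals, the constraints of~\cite{BF} span a space of dimension at most $n^n$. We find at least $2^{\lfloor (n-2)^2/4\rfloor}-1$ further independent identities, even after discarding those which come from reversing all the edges. As in~\cite{BF}, the identities hold for \emph{fourientations}~\cite{BH}, which interpolate between orientations and subgraphs. (Equidistributions for flows and distances were obtained in~\cite{KM,EF}. These statistics are not functions of $R$, and we do not consider them.)

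Our second set of results strengthens the identities of~\cite{BF} themselves. In any oriented matroid with a set of extra elements, we construct a bijection from orientations to subsets which preserves the set of cyclic extra elements, together with two sets of active elements. For graphs, this bijection gives at once the main theorem of~\cite{BF} and its three analogues for classes under cycle, cocycle and cycle-cocycle reversal. Lastly, we show that the complete list of linear identities is the same for these classes as for orientations.

\section{Notation}
This section collects our conventions on fourientations and preorders.

Each edge $e$ of a graph $G=(V,E)$, even a loop, has two opposite \emph{arcs} $e^+$ and $e^-$. A \emph{fourientation} $\phi$ is a set of arcs. An edge is \emph{0-way}, \emph{1-way} or \emph{2-way} according to the number of its arcs in $\phi$, and it is \emph{solid} if it is not 1-way. We write $\Four_{G,S}$ for the set of fourientations whose set of solid edges is $S$. Thus $\Four_{G,\emptyset}$ is the set of orientations, and $\Four_{G,E}$ is identified with the set of subgraphs. Validity is defined for fourientations as in the introduction. The main theorem of Bernardi and Fang \cite[Theorem 3.1]{BF} states that the number of $(A,B)$-valid elements of $\Four_{G,S}$ does not depend on $S$.

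Throughout, $T$ is a set of $n\geq 2$ terminals, and a \emph{$T$-graph} is a graph whose vertex set contains $T$. We write $\Pre(T)$ for the set of preorders (reflexive and transitive relations) on $T$. For a fourientation $\phi$ of a $T$-graph, $R(\phi)\in\Pre(T)$ is the set of pairs $(s,t)\in T^2$ such that $\phi$ has a directed path from $s$ to $t$.

Let $Q\in\Pre(T)$ and let $Q^{\op}$ be its reverse. Two terminals are \emph{equivalent} if they are related by $Q\cap Q^{\op}$, and \emph{comparable} if they are related by $Q\cup Q^{\op}$. The equivalence classes are the \emph{blocks} of $Q$. We write $s\le t$ if $(s,t)\in Q$, and $s<t$ if moreover $(t,s)\notin Q$. The \emph{type} of $Q$ is the set of preorders having the same equivalent pairs and the same comparable pairs as $Q$. A preorder, or a type, is \emph{total} if all pairs are comparable. There is one total type for each partition of $T$ into blocks.

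Define $\chi_Q:\Pre(T)\to\{0,1\}$ by $\chi_Q(P)=1$ if and only if $P\subseteq Q$. By triangularity, the $\chi_Q$ form a basis of the space of real functions on $\Pre(T)$. Finally, let
$$N_{G,S}(Q)=\#\{\phi\in\Four_{G,S}\mid R(\phi)\subseteq Q\}\qquad\text{and}\qquad N_G(Q)=N_{G,\emptyset}(Q).$$

\section{All identities for subgraphs, orientations and fourientations}
We first list the identities and state that the list is complete. We then compare it with the list in~\cite{BF}, and give the proofs.

\subsection{Main results}
\begin{theorem}\label{thm:identities}
Let $G=(V,E)$ be a $T$-graph and let $Q\in\Pre(T)$.
\begin{itemize}
\item[(i)] For every $S\subseteq E$, the number $N_{G,S}(Q)$ depends only on the type of $Q$.
\item[(ii)] If $Q$ is total, then $N_{G,S}(Q)$ is independent of $S$.
\end{itemize}
\end{theorem}

We can therefore write $N_G(\tau)$ for a type $\tau$. Introduce a variable $o_P$ for each preorder $P$ on $T$, and a variable $s_P$ for each equivalence relation $P$ on $T$. A \emph{reachability identity} is a real polynomial in these variables which vanishes, for every $T$-graph $G$, when $o_P$ and $s_P$ are replaced by the numbers of orientations and of subgraphs of $G$ with $R=P$.

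\begin{theorem}\label{thm:complete}
The functions $G\mapsto N_G(\tau)$, where $\tau$ ranges over all types, are algebraically independent, even when restricted to simple graphs. The ideal of reachability identities is generated by the linear forms
\begin{align}
\sum_{P\subseteq Q}o_P-\sum_{P\subseteq Q'}o_P&\qquad\text{for $Q,Q'$ of the same type,}\label{eq:gen1}\\
\sum_{P\subseteq W}o_P-\sum_{P\subseteq W}s_P&\qquad\text{for $W$ total.}\label{eq:gen2}
\end{align}
\end{theorem}

For linear identities, it is enough to examine finitely many graphs. Call a $T$-graph \emph{small} if its vertex set is $T$, it has no loop, and any two vertices are joined by at most two edges.

\begin{theorem}\label{thm:linear}
For a function $f=\sum_Q c_Q\chi_Q$ on $\Pre(T)$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $T$-graph $G$, the sum $\sum_{\phi\in\Four_{G,S}}f(R(\phi))$ is independent of $S$.
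\item[(b)] For every small $T$-graph, this sum has the same value for $S=\emptyset$ and $S=E$.
\item[(c)] For every type $\tau$ which is not total, $\sum_{Q\in\tau}c_Q=0$.
\end{itemize}
\end{theorem}

We call such a function $f$ \emph{equidistributed}. Here are two identities given by these theorems.

\begin{example}
Let $v_1,\dots,v_k,z$ be distinct vertices. Count the orientations in which $z$ neither reaches nor is reached by any $v_i$, and $v_j$ does not reach $v_i$ whenever $i<j$. By Theorem~\ref{thm:identities}(i), this number is unchanged when $v_1,\dots,v_k$ are permuted.
\end{example}

\begin{example}\label{ex:four}
Let $T=\{a,b,c,d\}$. Call an orientation \emph{linked} if it has a directed path from $\{a,b\}$ to $\{c,d\}$ or from $\{c,d\}$ to $\{a,b\}$. Consider the orientations which satisfy one of the following:
\begin{itemize}
\item they are linked, and no terminal reaches an alphabetically earlier one;
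\item they are not linked, $a$ does not reach $b$, and $d$ does not reach $c$.
\end{itemize}
The indicator of this event is $\chi_W-\chi_Q+\chi_{Q'}$, where $W$ is the chain $a<b<c<d$, and the strict relations of $Q$ and $Q'$ are $\{a<b,\ c<d\}$ and $\{b<a,\ c<d\}$. Hence these orientations are equinumerous to the subgraphs in which $a,b,c,d$ lie in four different components.
\end{example}

\subsection{Enumerative consequences}
For $A,B\subseteq T^2$, whether $\phi$ is $(A,B)$-valid depends only on $R(\phi)$. Let $v_{A,B}:\Pre(T)\to\{0,1\}$ be the corresponding indicator. The next result shows that the main theorem of~\cite{BF} is equivalent to Theorem~\ref{thm:identities}(ii). We write $P+st$ for the preorder generated by $P$ and the pair $(s,t)$.

\begin{proposition}\label{prop:BF}
The following three spaces coincide: the span of the $v_{A,B}$, the span of the $\chi_W$ with $W$ total, and the space of functions $f$ such that
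\begin{equation}\label{eq:exchange}
f(P)+f(P+st+ts)=f(P+st)+f(P+ts)\qquad\text{for all $P\in\Pre(T)$ and $s,t\in T$.}
\end{equation}
\end{proposition}

\begin{proof}
If $W$ is total, then $\chi_W=v_{A,B}$ for $A=W\setminus W^{\op}$ and $B=W\cap W^{\op}$. Indeed the arcs of $B$ are always cyclic, and an arc of $A$ becomes cyclic exactly when $P\not\subseteq W$. Next, each $v_{A,B}$ satisfies~\eqref{eq:exchange}. This is the local identity in the proof of \cite[Theorem 3.1]{BF}. It also follows from Lemma~\ref{lem:idle} below, applied to a fourientation with arc set $P$ and one more edge $\{s,t\}$. Finally, if $s,t$ are incomparable in $P$, then~\eqref{eq:exchange} expresses $f(P)$ through strictly larger preorders. So a solution of~\eqref{eq:exchange} is determined by its values on total preorders, and the dimension of the third space is at most the number of independent functions $\chi_W$.
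\end{proof}

Relation~\eqref{eq:exchange} is a valuation property of the cones attached to preorders, and bases of this kind are familiar in that setting~\cite{DF}.

Reversing all the edges shows that each $\chi_Q-\chi_{Q^{\op}}$ is equidistributed. Let $\mathcal K$ be the span of these obvious functions and of the $v_{A,B}$. By Proposition~\ref{prop:BF}, every $f=\sum c_Q\chi_Q$ in $\mathcal K$ satisfies $c_Q+c_{Q^{\op}}=0$ for all non-total $Q$. In particular, the indicator in Example~\ref{ex:four} is not in $\mathcal K$.

\begin{corollary}
The space of equidistributed functions has dimension $p_n-t_n+b_n$, where $p_n,t_n,b_n$ are the numbers of preorders, types and partitions of $T$. Its quotient by $\mathcal K$ has dimension at least $2^{\lfloor (n-2)^2/4\rfloor}-1$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:linear}(c) imposes $t_n-b_n$ independent conditions. For the second claim, write $T=\{a,b\}\sqcup T_1\sqcup T_2$ with $|T_1|\,|T_2|=\lfloor (n-2)^2/4\rfloor$. For each non-empty $J\subseteq T_1\times T_2$, let $Q_J$ and $Q'_J$ have strict relations $J\cup\{(a,b)\}$ and $J\cup\{(b,a)\}$. They have the same non-total type, this type determines $J$, and $Q_J'\notin\{Q_J,Q_J^{\op}\}$. The linear forms $c_{Q_J}+c_{Q_J^{\op}}$, which vanish on $\mathcal K$, thus show that the functions $\chi_{Q_J}-\chi_{Q'_J}$ are independent modulo $\mathcal K$.
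\end{proof}

For $n=2,3,4,5$ we have $p_n=4,29,355,6942$. All graphs on at most five vertices except the 5-cycle are comparability graphs, which gives $t_n=3,15,127,1883$. We obtain the following dimensions.
\begin{center}
\begin{tabular}{l|rrrr}
$n$&2&3&4&5\\\hline
span of the $v_{A,B}$&3&13&75&541\\
$\mathcal K$&3&19&208&3716\\
all equidistributed functions&3&19&243&5111
\end{tabular}
\end{center}

\begin{remark}
By Proposition~\ref{prop:BF}, any identity which can be proved by changing a single edge, while keeping the other edges fixed, is already in the span of those in~\cite{BF}. The new identities require a non-local argument.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:identities}}
We begin with (i). A union $U$ of blocks of $Q$ is \emph{autonomous} if each terminal outside $U$ is below all of $U$, above all of $U$, or incomparable with all of $U$. In this case let $Q^U$ be the preorder obtained from $Q$ by reversing the pairs inside $U$. The set $U$ is autonomous in $Q^U$, and $(Q^U)^U=Q$. We use the following consequence of Gallai's work~\cite{Gal}, stated in this form in~\cite{DPW}. It is the usual tool for proving that a parameter of posets is a comparability invariant; see for instance~\cite{Sta}.

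\begin{fact}\label{fact:Gallai}
If two partial orders on the same finite set have the same comparable pairs, then one can be obtained from the other by a sequence of reversals of autonomous sets.
\end{fact}

Applying Fact~\ref{fact:Gallai} to the posets of blocks, we see that it suffices to prove $N_{G,S}(Q)=N_{G,S}(Q^U)$. For a fourientation $\phi$, let $H(\phi)$ be the set of vertices of $G$ lying on a directed walk from $U$ to $U$. Walks of length zero are allowed, so $U\subseteq H(\phi)$. Let $\theta(\phi)$ be obtained by reversing every arc of $\phi$ having both ends in $H(\phi)$. The map $\theta$ preserves the sets of 0-way, 1-way and 2-way edges.

\begin{lemma}\label{lem:hull}
We have $H(\theta(\phi))=H(\phi)$, so $\theta$ is an involution. Moreover, if $R(\phi)\subseteq Q$, then $R(\theta(\phi))\subseteq Q^U$.
\end{lemma}

\begin{proof}
Write $H=H(\phi)$, and note that a directed walk of $\phi$ between two vertices of $H$ stays in $H$. In particular the walks of $\phi$ from $U$ to $U$ get reversed by $\theta$, whence $H\subseteq H(\theta(\phi))$. Suppose that a walk of $\theta(\phi)$ from $U$ to $U$ leaves $H$. It then contains a subwalk of length at least two with both ends in $H$ and all inner vertices outside $H$. The arcs of this subwalk belong to $\phi$, which is impossible. Hence $H(\theta(\phi))=H$.

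Now assume $R(\phi)\subseteq Q$, and consider a directed path of $\theta(\phi)$ from a terminal $s$ to a terminal $t$. There are three cases.
\begin{itemize}
\item The path avoids $H$. Then it is a path of $\phi$ and $s,t\notin U$, so $(s,t)\in Q^U$.
\item Both $s$ and $t$ are in $U$. Then the path lies in $H(\theta(\phi))=H$, so its reverse is a path of $\phi$. Thus $(t,s)\in Q$ and $(s,t)\in Q^U$.
\item The path meets $H$, and $s,t$ are not both in $U$. The part of the path up to its first vertex in $H$ is a path of $\phi$, so $s$ reaches $U$ in $\phi$. By autonomy, either $s\in U$ or $s$ is below all of $U$. Likewise, either $t\in U$ or $t$ is above all of $U$. Therefore $(s,t)\in Q$. Since this pair is not inside $U$, it belongs to $Q^U$.\qedhere
\end{itemize}
\end{proof}

Lemma~\ref{lem:hull}, applied to $Q$ and to $Q^U$, shows that $\theta$ exchanges the sets counted by $N_{G,S}(Q)$ and $N_{G,S}(Q^U)$. This proves (i).

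For (ii), and again in Section~\ref{sec:classes}, we use a bijective form of the edge-by-edge method of~\cite{BF}. Let $\sigma$ be a function on fourientations, let $e$ be an edge, and fix the configuration of all the other edges. An arc of $e$ is \emph{idle} if adding it does not change $\sigma$, whether or not the opposite arc is present.

\begin{lemma}\label{lem:toggle}
Suppose that for every edge $e$ and every configuration of the other edges, at least one arc of $e$ is idle. Let $\iota_e$ add or remove $e^+$ if this arc is idle, and add or remove $e^-$ otherwise. Then $\iota_e$ is an involution which preserves $\sigma$ and exchanges the fourientations with solid set $S$ and those with solid set $S\triangle\{e\}$. In particular, the distribution of $\sigma$ is independent of $S$.
\end{lemma}

\begin{proof}
The arc toggled by $\iota_e$ is idle, and it depends only on the edges other than $e$.
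\end{proof}

Let $Q$ be total and let $\sigma(\phi)=\chi_Q(R(\phi))$. Call a directed walk \emph{bad} if it goes from a terminal $s$ to a terminal $t<s$. As $Q$ is total, $\sigma(\phi)=1$ exactly when $\phi$ has no bad walk, or equivalently no bad path. Fix an edge $e=\{u,v\}$ and a configuration $\psi$ of the other edges. If $\psi$ has a bad walk, both arcs of $e$ are idle. Suppose it has none. A path uses at most one arc of $e$, so an arc is idle if adding it to $\psi$ creates no bad path. If each of the two arcs creates one, then there are terminals $t<s$ and $t'<s'$ and paths of $\psi$ from $s$ to $u$, from $v$ to $t$, from $s'$ to $v$, and from $u$ to $t'$. Since $\psi$ has no bad walk, we get $s\le t'<s'\le t<s$, which is absurd. So Lemma~\ref{lem:toggle} applies, and (ii) follows.

\subsection{Proof of Theorem~\ref{thm:complete}}
We use the gluing of graphs along labelled vertices, as in~\cite{FLS}. For $T$-graphs $G_1,G_2$, let $G_1*G_2$ be obtained from their disjoint union by identifying the two copies of each terminal. If $\al_i$ is an orientation of $G_i$, then $R(\al_1\cup\al_2)$ is the transitive closure of $R(\al_1)\cup R(\al_2)$. Hence
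\begin{equation}\label{eq:mult}
N_{G_1*G_2}(\tau)=N_{G_1}(\tau)\,N_{G_2}(\tau).
\end{equation}

A \emph{spider} consists of a non-terminal center, joined to each $t\in T$ by a path (its \emph{leg}) of length $k_t\geq 2$, the legs being otherwise disjoint. Given an orientation of a spider, let $I$ be the set of terminals whose leg is directed toward the center, and $O$ the set of those whose leg is directed away from it. Then $R$ is the union of $I\times O$ and the diagonal. The leg of $t$ has $y_t=2^{k_t}-2$ orientations which are not directed paths. So for a spider $G$ and $Q\in\tau$,
$$N_G(\tau)=p_\tau(y):=\sum_{\substack{I,O\subseteq T\text{ disjoint}\\ I\times O\subseteq Q}}\ \prod_{t\notin I\cup O}y_t .$$
Each $y_t$ independently takes infinitely many values, so a polynomial in $y$ is determined by its values on spiders. In particular $p_\tau$ does not depend on the choice of $Q\in\tau$.

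\begin{lemma}\label{lem:irreducible}
The polynomials $p_\tau$ are pairwise non-proportional. For the type with a single block, $p_\tau=\prod_t(y_t+2)$. For every other type, $p_\tau$ is irreducible of degree $n$.
\end{lemma}

\begin{proof}
Write $y^J=\prod_{t\in J}y_t$. The polynomial $p_\tau$ has degree one in each variable. The coefficients of $y^T$, $y^{T\setminus\{s\}}$ and $y^{T\setminus\{s,t\}}$ are $1$, $2$ and $2+r_{st}$, where $r_{st}=|Q\cap\{(s,t),(t,s)\}|$. The numbers $r_{st}$ determine the type, which proves the first claim. The second is immediate.

Suppose that $p_\tau=q_1q_2$ with $q_1,q_2$ non-constant. Each variable occurs in exactly one factor, so the variables of $q_1$ and $q_2$ define a partition $T=T_1\sqcup T_2$ into non-empty sets. Scale the factors so that $y^{T_i}$ has coefficient $1$ in $q_i$. Then $y^{T_i\setminus\{s\}}$ has coefficient $2$ in $q_i$ for each $s\in T_i$. Hence $2+r_{st}=4$ for all $s\in T_1$ and $t\in T_2$. All these pairs are therefore equivalent, and $Q$ has a single block.
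\end{proof}

Since $n\geq2$, Lemma~\ref{lem:irreducible} and unique factorization show that the products $\prod_\tau p_\tau^{m_\tau}$, for distinct vectors $(m_\tau)$ of non-negative integers, are distinct polynomials. Consider the monoid generated by the spiders under gluing. It consists of simple graphs. By~\eqref{eq:mult}, the maps
$$G\mapsto\prod_\tau N_G(\tau)^{m_\tau}$$
are homomorphisms from this monoid to the multiplicative group of positive reals, and we have just seen that they are distinct. Distinct characters of a monoid are linearly independent (the Dedekind--Artin lemma). This says precisely that the functions $N_G(\tau)$ are algebraically independent.

Now let $\mathcal J$ be the ideal generated by~\eqref{eq:gen1} and~\eqref{eq:gen2}. Its elements are reachability identities, by Theorem~\ref{thm:identities}. Choose a preorder $Q$ in each type $\tau$ and put $\nu_\tau=\sum_{P\subseteq Q}o_P$. By M\"obius inversion in $\Pre(T)$ and~\eqref{eq:gen1}, each $o_P$ is congruent modulo $\mathcal J$ to a linear combination of the $\nu_\tau$. An equivalence relation is contained in $W$ if and only if it is contained in $W\cap W^{\op}$. So by M\"obius inversion in the partition lattice and~\eqref{eq:gen2}, the same holds for each $s_P$. Hence any reachability identity is congruent to a polynomial in the $\nu_\tau$, which is again an identity. By algebraic independence this polynomial is zero. This completes the proof of Theorem~\ref{thm:complete}.

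\subsection{Proof of Theorem~\ref{thm:linear}}
The next lemma has two cases, the second of which is needed in Section~\ref{sec:classes}.

\begin{lemma}\label{lem:small}
Let $h(G)$ be the number of subgraphs of $G$, or else the number of forests of $G$. For a small graph $G$ and a type $\tau$, set $M_G(\tau)=0$ if some edge of $G$ joins incomparable terminals. Otherwise set $M_G(\tau)=\prod_\beta h(G[\beta])$, the product being over the blocks $\beta$ of $\tau$. Then the functions $G\mapsto M_G(\tau)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_\tau d_\tau M_G(\tau)=0$ for all small $G$. Write $\rho\preceq\tau$ if all pairs which are equivalent (resp.\ comparable) in $\rho$ are so in $\tau$. This is a partial order on types. Fix $\rho$, let $\Gamma$ be the simple graph of its comparable pairs, and let $F\subseteq\Gamma$ be a forest whose components are the blocks of $\rho$.

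Let $G$ be obtained by giving each edge $e$ of $\Gamma$ a multiplicity $m_e\in\{1,2\}$. Put $w_e=2^{m_e}-1$ in the case of subgraphs, and $w_e=m_e$ in the case of forests. If all edges of $\Gamma$ are comparable pairs of $\tau$, then $M_G(\tau)=\sum_{F'}\prod_{e\in F'}w_e$, summed over the subgraphs (resp.\ forests) $F'$ of $\Gamma$ whose edges lie within blocks of $\tau$. Otherwise $M_G(\tau)=0$. Thus $\sum_\tau d_\tau M_G(\tau)$ is a polynomial of degree at most one in each $w_e$, and it vanishes on a product of two-element sets. So it is the zero polynomial. Its coefficient of $\prod_{e\in F}w_e$ is $\sum_{\tau\succeq\rho}d_\tau$. As this sum vanishes for every $\rho$, downward induction gives $d_\rho=0$ for every $\rho$.
\end{proof}

Theorem~\ref{thm:identities} shows that (c) implies (a), and (a) trivially implies (b). Assume (b). For a type $\tau$, put $c_\tau=\sum_{Q\in\tau}c_Q$ and let $\hat\tau$ be the total type with the same blocks. The number $N_{G,E}(Q)$ depends only on the blocks of $Q$, so it equals $N_G(\hat\tau)$ for $Q\in\tau$, by Theorem~\ref{thm:identities}(ii). Hence (b) says that
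$$\sum_{\tau\text{ not total}}c_\tau\big(N_G(\tau)-N_G(\hat\tau)\big)=0$$
for every small $G$. An orientation of a small graph satisfies $R\subseteq Q$ if and only if all its arcs belong to $Q$. So $N_G(\tau)=M_G(\tau)$, with $h$ counting subgraphs. Lemma~\ref{lem:small} now gives $c_\tau=0$ for every non-total $\tau$, which is (c).

\section{Oriented matroids, and equivalence classes under cycle-cocycle reversal}\label{sec:classes}
We now refine the identities of~\cite{BF}, extend them to oriented matroids, and apply the result to reversal classes.

\subsection{Results for oriented matroids and for equivalence classes}
Let $\mM$ be an oriented matroid with rank function $r$ on a set $E\sqcup K$, and fix a linear order on $E$. We use two standard properties of vectors and covectors \cite[Sections 3.7 and 4.1]{OM}.
\begin{itemize}
\item \emph{Elimination.} Let $X,X'$ be vectors with opposite non-zero signs at $e$. Then there is a vector $Z$ with $Z_e=0$ such that, at each $f$ where $X$ and $X'$ do not have opposite non-zero signs, $Z_f=X_f$ if $X_f\neq0$, and $Z_f=X'_f$ otherwise. The same holds for covectors.
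\item \emph{Orthogonality.} If a vector and a covector have the same non-zero sign at some element, then they have opposite non-zero signs at another.
\end{itemize}

A fourientation $\phi$ assigns a set $\phi(e)\subseteq\{+,-\}$ of arcs to each $e\in E$. A \emph{flow} of $\phi$ is a vector $X$ which is non-negative on $K$ and satisfies $X_e\in\phi(e)\cup\{0\}$ for all $e\in E$. A \emph{tension} of $\phi$ is a covector $Y$ which is non-negative on $K$ and satisfies $-Y_e\notin\phi(e)$ for all $e\in E$. A sign vector \emph{starts negatively at $e\in E$} if it is negative at $e$, and vanishes on $K$ and on all the elements before $e$. Define
\begin{align*}
C(\phi)&=\{k\in K\mid\text{some flow of $\phi$ is positive at $k$}\},\\
L(\phi)&=\{e\in E\mid\text{some flow of $\phi$ starts negatively at $e$}\},\\
L^*(\phi)&=\{e\in E\mid\text{some tension of $\phi$ starts negatively at $e$}\}.
\end{align*}
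For a graph $G$ with a set $K$ of extra arcs, we take the oriented matroid of the digraph with arcs $K$ and $e^+$, $e\in E$. Its vectors and covectors are the sign patterns of circulations and of potential differences. Then $C(\phi)$ is the set of arcs of $K$ lying on a directed cycle of $\phi\cup K$. So for $K=A\sqcup B$, a fourientation is $(A,B)$-valid if and only if $C(\phi)=B$.

\begin{theorem}\label{thm:matroid}
In every oriented matroid, the joint distribution of $(C,L,L^*)$ on the fourientations with solid set $S$ is independent of $S$. More precisely, Lemma~\ref{lem:toggle} applies to $\sigma=(C,L,L^*)$, so composing the involutions $\iota_e$ for $e\in S\triangle S'$ gives a $\sigma$-preserving bijection between the fourientations with solid sets $S$ and $S'$.
\end{theorem}

View a subset $F\subseteq E$ as the fourientation in which $F$ is 2-way and $E\setminus F$ is 0-way. Then $L(F)$ consists of the elements of $F$ spanned by the later elements of $F$. Similarly, $L^*(F)$ consists of the elements of $E$ not spanned by $F\cup K$ together with the earlier elements of $E$. Counting these sets gives the following.

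\begin{corollary}\label{cor:Tutte}
For every $B\subseteq K$,
$$\sum_{\substack{\al\text{ orientation}\\ C(\al)=B}}x^{|L^*(\al)|}\,y^{|L(\al)|}=\sum_{\substack{F\subseteq E\\ C(F)=B}}x^{r(E\cup K)-r(F\cup K)}\,y^{|F|-r(F)}.$$
\end{corollary}

The sets $L$ and $L^*$ have a long history. For orientations they are two of the four activity sets of Las Vergnas~\cite{LV}. Summing Corollary~\ref{cor:Tutte} over $B$ gives a specialization of his expansion of the Tutte polynomial of the perspective $\mM\setminus K\to\mM/K$; see also~\cite{Gio18}. For $K=\emptyset$, activity-preserving correspondences were constructed by Gioan and Las Vergnas~\cite{GLV}, and for fourientations of graphs by Backman, Hopkins and Traldi~\cite{BHT}. What Theorem~\ref{thm:matroid} adds is that the set $C$ can be preserved at the same time.

We return to a graph $G$ with extra arcs $K$, and recall the classes defined in~\cite{BF}, following Gioan~\cite{Gio07}. A \emph{$K$-cocycle} is a non-empty cut of $G$ given by a bipartition of $V$ which no arc of $K$ crosses. It is \emph{directed} in $\phi$ if all the arcs of $\phi$ across it go the same way. A cycle of $G$ is \emph{directed} in $\phi$ if it can be traversed along arcs of $\phi$. To \emph{reverse} a directed cycle or $K$-cocycle is to reverse its 1-way edges.
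\begin{itemize}
\item \emph{Cycle classes} are the classes, under cycle reversals, of the fourientations having no cycle of 2-way edges.
\item \emph{Cocycle classes} are the classes, under $K$-cocycle reversals, of the fourientations having no $K$-cocycle of 0-way edges.
\item \emph{Cycle-cocycle classes} are defined by imposing both conditions and allowing both moves.
\end{itemize}

\begin{lemma}\label{lem:reps}
The set $C$ is constant on classes. The fourientations with $L=\emptyset$ (resp.\ $L^*=\emptyset$, $L=L^*=\emptyset$) form a system of representatives for the cycle (resp.\ cocycle, cycle-cocycle) classes.
\end{lemma}

Lexicographic representatives of this kind are standard when $K=\emptyset$; see for instance~\cite{Bac}. Theorem~\ref{thm:matroid} and Lemma~\ref{lem:reps} immediately give a common bijective proof of Theorems 3.1 and 4.5 of~\cite{BF}.

\begin{corollary}\label{cor:classes}
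Let $G$ be a graph and $K$ a set of extra arcs. For all $S,S'\subseteq E$, one bijection $\Four_{G,S}\to\Four_{G,S'}$ preserves $(A,B)$-validity for every partition $K=A\sqcup B$, and restricts to bijections between the representatives of the classes of each of the three kinds.
\end{corollary}

Lastly we consider terminals. A \emph{$T$-cocycle} is a non-empty cut with all the terminals on the same side. Define the three kinds of classes using $T$-cocycles in place of $K$-cocycles.

\begin{theorem}\label{thm:classes}
The preorder $R$ is constant on these classes. For each of the three kinds, Theorems~\ref{thm:identities} and~\ref{thm:linear} remain true when fourientations are replaced by classes.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:complete} does not extend to cycle-cocycle classes. Let $T=\{1,2,3\}$, and let $s_\pi$ be the number of cycle-cocycle classes with $S=E$ which induce the partition $\pi$ of $T$. For a connected graph these are the forests in which every tree contains a terminal, and the matrix-tree theorem gives the known quadratic identity
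$$s_{123}\,s_{1|2|3}=s_{12|3}\,s_{13|2}+s_{12|3}\,s_{23|1}+s_{13|2}\,s_{23|1}$$
(see~\cite{KW}). We have not determined the non-linear identities for classes.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:matroid}}
The proof of Lemma~\ref{lem:toggle} makes no use of the graph, so it suffices to prove the following.

\begin{lemma}\label{lem:idle}
For every $e\in E$ and every configuration of $E\setminus\{e\}$, at least one arc of $e$ is idle for $\sigma=(C,L,L^*)$.
\end{lemma}

\begin{proof}
Let $\mX$ (resp.\ $\mY$) be the set of vectors (resp.\ covectors) which satisfy the conditions defining flows (resp.\ tensions) at all elements other than $e$. Say that a sign vector \emph{witnesses} $k\in K$ if it is positive at $k$, and \emph{witnesses} $f\in E$ if it starts negatively at $f$. For $\eps\in\{+,0,-\}$, let $D_\eps$ be the set of elements witnessed by some $X\in\mX$ with $X_e=\eps$. Define $D^*_\eps$ similarly from $\mY$. With $\eps$ ranging over $\{+,-\}$, we have
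$$C(\phi)\cup L(\phi)=D_0\cup\bigcup_{\eps\in\phi(e)}D_\eps,\qquad L^*(\phi)=E\cap\Big(D^*_0\cup\bigcup_{\eps\notin\phi(e)}D^*_{-\eps}\Big).$$
So the arc $\eps$ is idle as soon as $D_\eps\subseteq D_0$ and $D^*_{-\eps}\subseteq D_0^*$.
\smallskip

\noindent\textbf{Claim 1.} One of $D_+,D_-$ is contained in $D_0$, and one of $D^*_+,D^*_-$ is contained in $D^*_0$.
\smallskip

Suppose that $g\in D_+\setminus D_0$ and $g'\in D_-\setminus D_0$, with witnesses $X,X'\in\mX$ such that $X_e=+$ and $X'_e=-$. Let $Z$ be obtained by eliminating $e$. Any element other than $e$ at which $X$ and $X'$ are opposite is 2-way, so $Z\in\mX$. If $g$ or $g'$ is in $K$, then $Z$ witnesses it, because $X$ and $X'$ are non-negative on $K$. Otherwise let $f=\min(g,g')$. Both $X$ and $X'$ vanish on $K$ and before $f$. At $f$, one of them is negative and neither is positive. So $Z$ witnesses $f$. As $Z_e=0$, in each case one of $g,g'$ belongs to $D_0$, a contradiction. The argument for $\mY$ is the same, with 0-way in place of 2-way.
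\smallskip

\noindent\textbf{Claim 2.} For $\eps\in\{+,-\}$, one of $D_\eps$ and $D_\eps^*$ is empty.
\smallskip

Otherwise there are $X\in\mX$ and $Y\in\mY$ with $X_e=Y_e=\eps$. By the definitions of $\mX$ and $\mY$, they have opposite non-zero signs at no other element. This contradicts orthogonality.
\smallskip

If neither arc is idle, then $D_+\not\subseteq D_0$ or $D^*_-\not\subseteq D^*_0$, and also $D_-\not\subseteq D_0$ or $D^*_+\not\subseteq D^*_0$. Each of the four combinations contradicts one of the two claims.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reps}}
We identify directed cycles and directed $K$-cocycles with their vectors in $\{0,\pm1\}^{E}$, extended by zero on $K$. A directed cycle is a flow, and its negative is a flow once it has been reversed. The same holds for $K$-cocycles and tensions. By orthogonality, a flow and a tension of the same fourientation have disjoint supports. Hence reversing a cycle does not change the set of tensions, and reversing a $K$-cocycle does not change the set of flows.

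It follows that the two kinds of reversals commute, that cycle reversals preserve $L^*$, and that $K$-cocycle reversals preserve $L$ and $C$. Cycle reversals preserve reachability, so they also preserve $C$.

Consider cycle classes. If $\phi$ has a cycle of 2-way edges, then one of its two traversals starts negatively, so $L(\phi)\neq\emptyset$. Assume that there is no such cycle. Let $E_1$ be the set of 1-way edges, and let $a(\phi)\in\{0,1\}^{E_1}$ be the indicator of the edges with $\phi(e)=\{-\}$. Suppose that $\phi'$ is obtained from $\phi$ by reversing a sequence of cycles with sum $z$. Then $z$ is a circulation which vanishes on $K$ and on the 0-way edges, and its restriction to $E_1$ is $a(\phi')-a(\phi)$. So the sign patterns of $z$ and $-z$ are flows of $\phi$ and $\phi'$ respectively. If $\phi\neq\phi'$, then $z\neq0$ and one of $z,-z$ starts negatively. Thus each class has at most one element with $L=\emptyset$.

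If $L(\phi)\neq\emptyset$, then decomposing a flow into directed cycles yields a directed cycle which starts negatively. Reverse it, and repeat. No fourientation occurs twice in this process. Otherwise the sum of the cycles reversed in between would be a circulation supported on the 2-way edges, and it would be non-zero, being a sum of lexicographically negative vectors. So the process ends at an element with $L=\emptyset$.

For cocycle classes, use the same argument with potential differences vanishing on $K$ in place of circulations, and with the roles of 0-way and 2-way edges exchanged. The level sets of a potential decompose a tension vanishing on $K$ into directed $K$-cocycles. They also show that a non-zero potential difference supported on 0-way edges yields a $K$-cocycle of 0-way edges.

In a cycle-cocycle class, we can first make $L$ empty by cycle reversals, and then make $L^*$ empty by cocycle reversals. Suppose that $\phi,\phi'$ are in the same class and both have $L=L^*=\emptyset$. By commutation, some $\psi$ is cycle equivalent to $\phi$ and cocycle equivalent to $\phi'$. Then $L(\psi)=L(\phi')=\emptyset$, so $\psi=\phi$. Hence $\phi$ and $\phi'$ are cocycle equivalent, and so they are equal.

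\subsection{Proof of Theorem~\ref{thm:classes}}
Cycle reversals preserve reachability. If a $T$-cocycle is directed, then no directed walk between terminals visits its terminal-free side, either before or after the reversal. So $R$ is constant on classes, and so is the set $H(\phi)$ of Lemma~\ref{lem:hull}.

A directed cycle lies inside $H(\phi)$ or has no vertex in it, and a directed $T$-cocycle has no edge inside $H(\phi)$. Hence, if $\phi$ and $\phi'$ differ by the reversal of a cycle or of a $T$-cocycle, then so do $\theta(\phi)$ and $\theta(\phi')$. As $\theta$ preserves the sets of 0-way and 2-way edges, it induces an involution on classes. Theorem~\ref{thm:identities}(i) for classes now follows from Lemma~\ref{lem:hull} and Fact~\ref{fact:Gallai}.

Let $W$ be total, and take $K=A\sqcup B$ with $A=W\setminus W^{\op}$ and $B=W\cap W^{\op}$. Then validity means $R\subseteq W$, and the $K$-cocycles are exactly the $T$-cocycles. So Theorem~\ref{thm:identities}(ii) for classes follows from Corollary~\ref{cor:classes}.

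The proof of Theorem~\ref{thm:linear} now applies unchanged, provided that on small graphs the number of classes of orientations with $R\subseteq Q$ is one of the two functions in Lemma~\ref{lem:small}. A small graph has no $T$-cocycle. So its cocycle classes are single orientations, a case already treated, and its cycle-cocycle classes are its cycle classes. In an orientation with $R\subseteq Q$, the edges between blocks are forced, and every directed cycle lies within a block $\beta$. The cycle classes of orientations of $G[\beta]$ are equinumerous to its forests, by~\cite{Gio07} or by Corollary~\ref{cor:classes} with $K=\emptyset$. The number of classes is therefore $M_G(\tau)$, where $\tau$ is the type of $Q$ and $h$ counts forests. This completes the proof of Theorem~\ref{thm:classes}.

\end{document}
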